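\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\Ott}{\tilde{\tilde{O}}}
\newcommand{\Cut}{\operatorname{Cut}}

\begin{document}

\title{Probabilistic Spectral Sparsification Without Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Yin Tat Lee: a probabilistic
$(\eps,\delta)$-spectral sparsifier of an unweighted undirected graph, with
$O(n\log n/\eps^{2})$ edges, can be found in time $\Ot(n/\delta\eps^{2})$.
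Earlier proofs plant an expander in the graph and then estimate effective
resistances. We use instead the inequality
$x_u^2\le 2(x_u-x_w)^2+2x_w^2$, summed over the neighbors $w$ of $u$.
The same proof improves the original statement in two ways:
\begin{itemize}
\item The guarantee holds for all vectors at once, and for every $\delta\le1$.
\item The running time is smaller by a factor of $\log n$.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Cut problems on a dense graph are usually solved by first making the graph
sparse, and this step normally reads every edge. Lee \cite{Lee} showed that
a small additive error makes it possible to sparsify in sublinear time.
His sampling rule looks only at degrees, but its analysis rests on explicit
expanders and on a routing theorem for them. We ask whether expanders are
needed here, and we show that they are not.

\subsection{Previous results on sublinear time sparsification}

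Lee's algorithm places an expander \cite{LPS} on a random set of about
$\delta n$ vertices. A tail bound shows that each vertex of large degree has
many neighbors in this set, and Frieze's theorem \cite{Frieze} links these
neighbors by short edge-disjoint paths. By Rayleigh monotonicity, each edge
$(u,v)$ then has effective resistance
$O(\delta^{-1}\log n)\cdot(1/d(u)+1/d(v))$, so the sampling theorem of
Spielman and Srivastava \cite{SS} applies. The additive error is the energy
of the expander, which is small for each fixed vector because the set is
random.

The closest later work, and the simplest version of the argument that we know,
is due to Agarwal, Khanna, Li and Patil \cite[Section 5.1]{AKLP}. They put an
expander with edge weights $\delta$ on all of the vertices. This removes the
random set and controls all cuts at once. They still construct an expander,
bound the effective resistances of the combined graph, and then apply
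\cite{SS} through rejection sampling.

\subsection{Sparsification and regularization}

Spectral sparsifiers were introduced by Spielman and Teng \cite{ST}.
It is well known that an additive error can be obtained by measuring each
edge against a regularized Laplacian $L+\delta I$ in place of $L$; see
\cite{KLMMS,CMP,CKLV}. The algorithms in those papers process every edge of
the input. Letting each vertex sample a few of its neighbors is also a
familiar scheme \cite{SWT}.

A separate literature studies the forest matrix $(I+L)^{-1}$, whose diagonal
entries are known to be at most $2/(d(u)+2)$; see \cite[Section 3.2]{SZ} and
the reference given there. Our inequality (\ref{eq:star}) is a slightly weaker
form of this fact, and we prove it directly. What appears to be new is the
observation that it is all the graph theory Lee's theorem needs.

\subsection{Our contribution}

Write $L_G$ for the Laplacian of $G$. Following \cite{Lee}, a random weighted
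graph $H$ on the vertex set $V$ of $G$, not necessarily a subgraph of $G$, is a
\emph{probabilistic $(\eps,\delta)$-spectral sparsifier} if it has two
properties.
\begin{enumerate}
\item Lower Bound: Every $x\in\R^V$ satisfies
\begin{equation}\label{eq:lower}
(1-\eps)\,x^TL_Gx\le x^TL_Hx .
\end{equation}
\item Upper Bound: Each fixed $x\in\R^V$ satisfies, with high probability,
\begin{equation}\label{eq:upper}
x^TL_Hx\le(1+\eps)\,x^TL_Gx+\delta\norm{x}_2^2 .
\end{equation}
\end{enumerate}
In \cite{Lee}, high probability means a constant close to $1$. The main theorem
there \cite[Theorem 7]{Lee} takes an unweighted graph, $\delta\le1/\log n$ and
$\eps<1$. With high probability, it produces a probabilistic
$(O(\eps),O(\delta))$-spectral sparsifier with $O(n\log n/\eps^2)$ edges in
time $\Ott(n\log^4n\log(1/\eps)/\delta\eps^2)$.

Theorem \ref{thm:main} proves this for all $\delta\le1$, with $\log^3n$ in
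place of $\log^4n$, and with (\ref{eq:upper}) holding for all $x$ at once.
We keep Lee's sampling rule and his idea of adding an auxiliary graph. As in
\cite{AKLP}, we spread that graph over all vertices. Ours is simply the
complete graph with weights $\delta/n$, which is sampled and never built.
The proof uses no expanders, no path routing and no electrical networks.

We quote two general results. One is the matrix Chernoff bound, which takes
the place of the sampling theorem of \cite{SS}. The other is the nearly linear
time sparsifier with which Lee's algorithm also ends. It only compresses a
sample that already satisfies (\ref{eq:lower}) and (\ref{eq:upper}).

The whole proof is in Section \ref{sec:main}. Section \ref{sec:app} records two
consequences. Our algorithm is simpler than Lee's, so the Appendix checks that
the same inequality also analyzes his algorithm as originally stated.

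\subsection{Definitions}

The input $G=(V,E)$ is an unweighted undirected graph without loops or parallel
edges. It has $n$ vertices, and $d(u)$ is the degree of $u$. We assume that $n$
exceeds a fixed constant, since otherwise we can return $G$. The notations
$\Ot$ and $\Ott$ hide powers of $\log n$ and of $\log\log n$ respectively.

For symmetric matrices, $A\preceq B$ means that $x^TAx\le x^TBx$ for all $x$.
Let $B_{uv}$ be the symmetric matrix with $x^TB_{uv}x=(x_u-x_v)^2$. The
Laplacian of a graph $H$ with weights $\omega$ is
$L_H=\sum_{(u,v)\in H}\omega(u,v)B_{uv}$. Let $K$ be the complete graph on $V$
with all weights equal to $1/n$. If $\bar x$ is the mean of the entries of $x$,
then
\begin{equation}\label{eq:K}
x^TL_Kx=\sum_{u\in V}(x_u-\bar x)^2\le\norm{x}_2^2 .
\end{equation}

\begin{defn}
An \emph{$\eps$-spectral sparsifier} of a weighted graph $H$ is a weighted
graph $\overline H$ with
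$(1-\eps)L_H\preceq L_{\overline H}\preceq(1+\eps)L_H$.
\end{defn}

\begin{defn}
(General Graph Model) The algorithm knows $n$. In unit time it can ask for the
$i$-th vertex, for the degree of a vertex, or for the $i$-th neighbor of a
vertex.
\end{defn}

\section{Probabilistic Spectral Sparsification}\label{sec:main}

Our plan is to approximate the matrix
\[
M_\delta=L_G+\delta L_K
\]
with purely multiplicative error. This is enough, because (\ref{eq:K}) gives
\begin{equation}\label{eq:sandwich}
L_G\preceq M_\delta\preceq L_G+\delta I .
\end{equation}
Sampling succeeds when every single sample is small compared with $M_\delta$.
The key lemma verifies this. The reason is that if $x_u$ is large, then each
neighbor $w$ of $u$ either differs much from $u$, which costs energy in $G$, or
is large itself, which costs energy in $K$. For an edge $(u,v)$ of $G$, put
\[
h(u,v)=\left(\frac1{d(u)}+\frac1{d(v)}\right)^{-1}.
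\]

\begin{lem}\label{lem:key}
Let $0<\delta\le1$. Then
\[
h(u,v)B_{uv}\preceq\frac4\delta M_\delta\quad\text{for all }(u,v)\in E,
\qquad
\frac\delta2B_{uv}\preceq M_\delta\quad\text{for all }u,v\in V.
\]
\end{lem}

\begin{proof}
Fix $x\in\R^V$. Adding a constant to $x$ changes none of these quadratic forms,
so we may assume $\bar x=0$. Then
$x^TM_\delta x=x^TL_Gx+\delta\norm{x}_2^2$. Sum the inequality
$x_u^2\le2(x_u-x_w)^2+2x_w^2$ over the $d(u)$ distinct neighbors $w$ of $u$ to
get
\begin{equation}\label{eq:star}
d(u)\,x_u^2\le2\,x^TL_Gx+2\norm{x}_2^2\le\frac2\delta\,x^TM_\delta x .
\end{equation}
For an edge $(u,v)$, using (\ref{eq:star}) at both ends gives the first claim:
\[
(x_u-x_v)^2\le2x_u^2+2x_v^2
\le\frac4\delta\left(\frac1{d(u)}+\frac1{d(v)}\right)x^TM_\delta x .
\]
The second claim holds because
$\frac\delta2(x_u-x_v)^2\le\delta\norm{x}_2^2\le x^TM_\delta x$.
\end{proof}

To pass from single samples to their sum, we use the matrix Chernoff bound.

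\begin{thm}\label{thm:chernoff}
\cite[Theorem 1.1]{Tropp} Let $X_1,\dots,X_N$ be independent random symmetric
$n\times n$ matrices and let $M=\sum_i\E X_i$. Suppose that
$0\preceq X_i\preceq RM$ always holds. Then for $0<\eps<1$, with probability at
least $1-2n\exp(-\eps^2/(3R))$,
\[
(1-\eps)M\preceq\sum_iX_i\preceq(1+\eps)M .
\]
\end{thm}

This is the usual form of the cited theorem, obtained by applying it to
$M^{-1/2}X_iM^{-1/2}$ on the range of $M$. The sample will have about
$1/\delta$ times more edges than we want. Like Lee, we remove the excess with
the algorithm of Koutis, Levin and Peng.

\begin{thm}\label{thm:klp}
\cite[Section 4]{KLP} Given a weighted graph $H$ with $n$ vertices and $m$
edges, and $0<\eps\le1/2$, the algorithm $\mathbf{FastSparsify}(H,\eps)$ runs
in time $\Ott(m\log^2n\log(1/\eps))$. With probability $1-O(1/n)$ it returns an
$\eps$-spectral sparsifier of $H$ with $O(n\log n/\eps^2)$ edges.
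\end{thm}

We can now state the algorithm and the main theorem. All choices in Step 2 are
uniform and independent. Loops are discarded, and the weights of repeated edges
are added.

\begin{center}
\begin{tabular}{|l|}
\hline
$\overline H=\mathbf{NeighborSparsify}(G,\eps,\delta)$\\
\hline\hline
1. Let $k=\lceil36\ln n/(\delta\eps^2)\rceil$ and let $H$ be the empty graph on $V$.\\
\hline
2. For each vertex $u$, do the following $k$ times:\\
\hline
2a. If $d(u)>0$, pick a neighbor $v$ of $u$. Add $(u,v)$ to $H$ with weight $h(u,v)/k$.\\
\hline
2b. Pick a vertex $v\in V$. Add $(u,v)$ to $H$ with weight $\delta/(2k)$.\\
\hline
3. Return $\overline H=\mathbf{FastSparsify}(H,\eps)$.\\
\hline
\end{tabular}
\end{center}

\begin{thm}\label{thm:main}
Let $0<\delta\le1$ and $0<\eps\le1/2$. In the General Graph Model,
$\mathbf{NeighborSparsify}(G,\eps,\delta)$ makes $O(n\log n/\delta\eps^2)$
queries and runs in time $\Ott(n\log^3n\log(1/\eps)/\delta\eps^2)$. With
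probability $1-O(1/n)$, its output has $O(n\log n/\eps^2)$ edges and satisfies
\begin{equation}\label{eq:main}
(1-2\eps)L_G\preceq L_{\overline H}\preceq(1+3\eps)L_G+3\delta I .
\end{equation}
In particular, it is a probabilistic $(3\eps,3\delta)$-spectral sparsifier
of $G$.
\end{thm}

\begin{proof}
Step 2a gives each edge $(u,v)$ of $G$ the expected weight
\[
\left(\frac k{d(u)}+\frac k{d(v)}\right)\frac{h(u,v)}k=1,
\]
and Step 2b gives each pair of distinct vertices the expected weight
$\frac{2k}n\cdot\frac\delta{2k}=\frac\delta n$. Hence $\E L_H=M_\delta$.

The matrix $L_H$ is a sum of independent positive semidefinite terms, one for
each sample. By Lemma \ref{lem:key}, each term is $\preceq RM_\delta$ with
$R=4/(\delta k)\le\eps^2/(9\ln n)$. So Theorem \ref{thm:chernoff} shows that,
with probability at least $1-2/n^2$,
\[
(1-\eps)M_\delta\preceq L_H\preceq(1+\eps)M_\delta .
\]
By Theorem \ref{thm:klp}, with probability $1-O(1/n)$ the output has
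$O(n\log n/\eps^2)$ edges and
\[
(1-\eps)^2M_\delta\preceq L_{\overline H}\preceq(1+\eps)^2M_\delta .
\]
Together with (\ref{eq:sandwich}) and $\eps\le1/2$, this gives (\ref{eq:main}).

Step 2 draws at most $2nk=O(n\log n/\delta\eps^2)$ samples, each with $O(1)$
queries and operations. Repeated edges are merged in linear time by bucket
sorting. The running time is therefore that of Theorem \ref{thm:klp} with
$m\le2nk$.
\end{proof}

For $1/2<\eps<1$ we run the algorithm with $\eps=1/2$. Thus Theorem
\ref{thm:main} covers the whole range of \cite[Theorem 7]{Lee}.

\section{Applications}\label{sec:app}

\subsection{Cut Problems}

Let $\Cut_G(S)$ be the total weight of the edges of $G$ leaving $S$. Evaluating
(\ref{eq:main}) on the indicator vectors of $S$ and $V\setminus S$ shows that,
for all $S\subset V$ at once,
\[
(1-2\eps)\Cut_G(S)\le\Cut_{\overline H}(S)
\le(1+3\eps)\Cut_G(S)+3\delta\min(|S|,|V\setminus S|).
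\]
After rescaling $\eps$ and $\delta$, this recovers the cut sparsifier of
\cite{AKLP}. It is also the guarantee that \cite{Lee} uses for sparsest cut,
balanced separator and minimum s-t cut.

\subsection{Fewer Queries}

The analysis may use a heavier complete graph than the algorithm does. This
improves the dependence on $\eps$.

\begin{cor}
With a smaller choice of $k$, Theorem \ref{thm:main} holds with
$1/\eps^2+1/\delta\eps$ in place of $1/\delta\eps^2$, in both the number of
queries and the running time.
\end{cor}

\begin{proof}
Let $\gamma=\min(1,\delta/\eps)$, so that $\delta\le\gamma\le1$, and take
$k=\lceil36\ln n/(\gamma\eps^2)\rceil$. Append to the samples $k$ constant
terms, each equal to $(\gamma-\delta)L_K/k$. The expected sum is now
$M_\gamma$. By Lemma \ref{lem:key} with $\gamma$ in place of $\delta$, every
sample is $\preceq\frac4{\gamma k}M_\gamma$, and the constant terms clearly obey
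the same bound. Theorem \ref{thm:chernoff} gives, with probability at least
$1-2/n^2$,
\[
-\eps M_\gamma\preceq L_H-M_\delta\preceq\eps M_\gamma .
\]
Since $\eps M_\gamma\preceq\eps L_G+\delta L_K$, we get
$(1-\eps)L_G\preceq L_H\preceq(1+\eps)L_G+2\delta I$. Theorem \ref{thm:klp}
then yields (\ref{eq:main}), and the costs are counted as before.
\end{proof}

\section*{Appendix}

Nothing above depends on this appendix. Here we analyze Lee's own algorithm by
the argument of Lemma \ref{lem:key}, without edge-disjoint paths.

That algorithm picks a uniformly random set $W$ of $\Theta(\delta n)$ vertices
and places on it an expander $F$ from \cite{LPS}. We need only that $F$ has
degree $O(1)$ and a constant spectral gap, meaning that
$\sum_{w\in W}x_w^2=O(x^TL_Fx)$ whenever $\sum_{w\in W}x_w=0$. Let $\tilde G$ be
the union of $G$ and $F$, with degrees $\tilde d$, which are positive in the
model of \cite{Lee}. The algorithm draws $q=\Theta(n\log^2n/\delta\eps^2)$
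independent edges of $\tilde G$ with probabilities
\[
p(u,v)=\frac1n\left(\frac1{\tilde d(u)}+\frac1{\tilde d(v)}\right),
\]
gives each the weight $1/(q\,p(u,v))$, and calls $\mathbf{FastSparsify}$.

\begin{lem}\label{lem:orig}
With probability at least $1-1/n$ over $W$, every edge $(u,v)$ of $\tilde G$
satisfies
\[
B_{uv}\preceq O\!\left(\frac{n\log n}{\delta}\right)p(u,v)\,L_{\tilde G}.
\]
\end{lem}

\begin{proof}
For a fixed set $U$, the size of $U\cap W$ is below half of its mean $\mu$ with
probability at most $e^{-\mu/8}$. This is the Chernoff bound, which holds for
sampling without replacement by \cite[Theorem 4]{Hoeffding}. Let $C$ be a large
constant and recall that $\tilde d(u)=d(u)+O(1)$. By a union bound, with
probability at least $1-1/n$, every $u$ with $\tilde d(u)\ge C\log n/\delta$ has
$\Omega(\delta\tilde d(u))$ of its $G$-neighbors in $W$.

If $\tilde d(u)$ or $\tilde d(v)$ is below $C\log n/\delta$, the claim follows
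from $B_{uv}\preceq L_{\tilde G}$. Otherwise, shift $x$ to have mean zero on $W$
and sum $x_u^2\le2(x_u-x_w)^2+2x_w^2$ over the $G$-neighbors $w\in W$ of $u$.
This gives
\[
\Omega(\delta\tilde d(u))\,x_u^2\le2\,x^TL_Gx+2\sum_{w\in W}x_w^2
=O(x^TL_{\tilde G}x).
\]
The same holds at $v$, and $(x_u-x_v)^2\le2x_u^2+2x_v^2$ finishes the proof.
\end{proof}

By Lemma \ref{lem:orig}, each sample is
$\preceq O(n\log n/\delta q)\,L_{\tilde G}$. If the constant in $q$ is large
enough, Theorems \ref{thm:chernoff} and \ref{thm:klp} show that, with
probability $1-O(1/n)$, the output $\overline H$ has $O(n\log n/\eps^2)$ edges
and
\[
(1-\eps)^2L_G\preceq L_{\overline H}\preceq(1+\eps)^2(L_G+L_F).
\]
For a fixed $x$, the quantity $x^TL_Fx=O(\sum_{w\in W}x_w^2)$ has expectation
$O(\delta)\norm{x}_2^2$. Markov's inequality then gives (\ref{eq:upper}) with
parameters $(O(\eps),O(\delta))$. Each sample is a uniform edge at a uniform
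vertex, so the running time is that of Theorem \ref{thm:klp} with $m=q$, namely
$\Ott(n\log^4n\log(1/\eps)/\delta\eps^2)$.

\end{document}
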